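\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\CMSO}{\mathrm{CMSO}_2}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Close}{\mathsf{Close}}
\newcommand{\WR}{\operatorname{WReach}}
\newcommand{\wcol}{\operatorname{wcol}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}

\title{\bfseries Approximate Model Checking for Metric First-Order Logic\\ on Minor-Free Graphs}
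\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-order logic with the distance comparison $d(x,u)<d(x,v)$ is intractable already on colored paths. We show that an arbitrarily small tolerance removes this obstruction on all minor-free graphs.

We allow linear inequalities among the distances of a tuple as atoms, with thresholds given in the input. An atom may be misjudged only if its two sides differ by less than $\eps$ times the diameter of the tuple. We prove that model checking for this logic is fixed-parameter tractable on edge-weighted $K_h$-minor-free graphs, parameterized by formula length, $h$, and $1/\eps$. The same holds in metric spaces of bounded doubling dimension. There is no restriction on quantifier alternation or on the number of scales in the metric.

The result follows from a structure theorem: the metric can be approximated, at all scales at once, by first-order formulas in a colored graph of bounded merge-width. We also treat $\CMSO$ with unrestricted distance thresholds on weighted graphs of bounded treewidth. For classes with arbitrary edge weights, minor exclusion and bounded treewidth are exactly the dependence boundaries of these two logics.
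\end{abstract}

\noindent\textbf{Keywords:} first-order logic, model checking, graph metrics, excluded minors, merge-width, shortcut partitions, parameterized approximation.

\section{Introduction}

\paragraph{Model checking and distances.}
Algorithmic meta-theorems turn a logical description of a problem into an algorithm. For monadic second-order logic they apply to graphs of bounded treewidth~\cite{CE}. For first-order logic they apply to minor-free classes~\cite{FG}, to nowhere dense classes~\cite{GKS}, and, by a recent result, to all monadically dependent graph classes~\cite{DMT}. These theorems say little about problems in the shortest-path metric, because a first-order formula can only measure distances up to a bound that depends on the formula.

Chakraborty, Ordyniak, and Siebertz~\cite{COS} studied logics with metric atoms, among them
\[
\Dist(u,v,\delta):\ d(u,v)\geq\delta,
\qquad
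\Close(x,u,v):\ d(x,u)<d(x,v),
\]
where $\delta$ belongs to the input. They obtained algorithms for restricted uses of distances on graphs of bounded bag-connected treewidth. They also showed that unrestricted use is hard on colored paths: $\FO[\Close]$ is $\mathrm{AW}[*]$-hard there, and a fixed monadic formula with one threshold is NP-hard. Exact evaluation is therefore out of reach on essentially every class of unbounded diameter.

Both hardness proofs test whether two large numbers are exactly equal. We ask which graph classes become tractable when formulas may use distances freely, but near-ties may be decided either way.

\paragraph{Metric atoms and roundings.}
A \emph{metric atom} is an inequality
\begin{equation}\label{eq:atom}
\sum_{1\leq j<k\leq a}c_{jk}\,d(x_j,x_k)\ \geq\ \delta .
\end{equation}
The rational coefficients $c_{jk}$ are part of the formula. The rational threshold $\delta$ is supplied with the input and does not count towards the formula length. We write $\FO[\Lin]$ for first-order logic with equality, unary input predicates, and metric atoms. It contains $\Dist$, $\Close$, and betweenness, which is the condition $d(x,z)+d(z,y)\leq d(x,y)$.

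Let $\Delta(\bar x):=\max_{j,k}d(x_j,x_k)$. An \emph{$\eps$-rounding} interprets each metric atom by a relation that agrees with~\eqref{eq:atom} whenever the two sides differ by at least $\eps\Delta(\bar x)$. The tolerance is thus relative to the tuple, however small the tuple is compared with the whole space. For $\Dist$ and $\Close$ it amounts to a multiplicative error of $1+O(\eps)$.

In \emph{approximate model checking} we must accept if the sentence holds under every $\eps$-rounding, and reject if it holds under none. Our algorithms do more: they fix one rounding and evaluate the formula exactly under it. Throughout, $1/\eps$ is a positive integer and $N$ is the binary input length.

\paragraph{The first meta-theorem.}

\begin{theorem}\label{thm:main}
There is an algorithm that receives a formula $\varphi(\bar x)\in\FO[\Lin]$, values for its thresholds, the numbers $h$ and $\eps$, and a colored metric space that is either
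\begin{enumerate}[label=(\roman*)]
\item the metric of a connected $K_h$-minor-free graph with positive edge lengths, given by that graph, or
\item a finite metric space of doubling dimension at most $h$.
\end{enumerate}
It fixes an $\eps$-rounding and finds a tuple that satisfies $\varphi$ under this rounding, or reports that there is none. The running time is $f(|\varphi|+h+1/\eps)\,N^{O(1)}$ for a computable function $f$.
\end{theorem}

In an unweighted graph, adjacency is expressed exactly under every $\frac14$-rounding, by the threshold $3/2$. The theorem therefore extends first-order model checking on minor-free classes. It also applies to conditions in which every vertex brings its own scale. For example, in \textsc{Minimum Consistent Subset} each vertex compares its distances to the selected vertices, and in \textsc{Geodetic Set} each vertex must lie between two selected vertices. In Section~\ref{sec:applications} we derive parameterized approximation schemes for these problems and for all first-order radius minimization problems.

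\paragraph{Proof techniques.}
The algorithm is a consequence of a structure theorem. Merge-width, which we recall in Section~\ref{sec:prelim}, is a common generalization of bounded expansion and twin-width.

\begin{theorem}\label{thm:structure}
Fix $h$, $\eps$, and a finite set of metric atoms. There are a class $\mathcal D$ of colored graphs of bounded merge-width and a first-order formula for each atom with the following property. For every metric space $(V,d)$ as in Theorem~\ref{thm:main} and all threshold values, there is a graph $\Gamma\in\mathcal D$ with $V\subseteq V(\Gamma)$ in which these formulas define an $\eps$-rounding.
\end{theorem}

At a single scale, we can contract small connected clusters and record approximate distances in the resulting minor. The difficulty is that $\Close$ involves unboundedly many scales, and a union of unrelated sparse graphs need not be tame. We proceed in three steps.

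First, we construct the clusters so that a cluster of one scale meets only boundedly many clusters of the next. This makes every bounded range of scales sparse. Second, we arrange the clusters in a tree in which nearby nodes have few parents. A point reaches its representatives at all scales through the ancestor relation of this tree. Third, we prove that such a tree, with its ancestor relation and the edges within each scale, has bounded merge-width. Here we cannot simply process the scales from small to large, since a small cluster may be the center of many large ones. A counting argument shows that a suitable order always exists.

\paragraph{Set quantifiers and the second meta-theorem.}
With thresholds alone, only boundedly many scales occur, and we can afford set quantifiers. The logic $\CMSO[\Dist]$ has the usual incidence atoms in addition to $\Dist$.

\begin{theorem}\label{thm:mso}
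Given a weighted graph $G$, a formula $\varphi\in\CMSO[\Dist]$, its thresholds, and $\eps$, we can fix an $\eps$-rounding and solve model checking, additive optimization, and counting exactly under this rounding, in time $f(|\varphi|+\operatorname{tw}(G)+1/\eps)\,N^{O(1)}$ for a computable function $f$.
\end{theorem}

\paragraph{Logical limitations.}
Call a class of weighted graphs \emph{robustly dependent} for a logic if no fixed interpretation and fixed $\eps$ produce all finite graphs from its colored members, where a graph counts as produced only if every $\eps$-rounding yields it. The thresholds may depend on the graph that is produced. For a class $\mathcal C$ of connected graphs, let $\mathcal C^{\mathrm w}$ consist of all weightings of its members.

\begin{theorem}\label{thm:dependence}
Let $\mathcal C$ be a class of connected graphs.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal C$ excludes a minor if and only if $\mathcal C^{\mathrm w}$ is robustly $\FO[\Lin]$-dependent, and equivalently robustly $\FO[\Dist]$-dependent.
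\item $\mathcal C$ has bounded treewidth if and only if $\mathcal C^{\mathrm w}$ is robustly $\CMSO[\Dist]$-dependent.
\end{enumerate}
\end{theorem}

The other restrictions in our meta-theorems are necessary as well.

\begin{theorem}\label{thm:hardness}
For $\eps=1/10$, approximate model checking is $\mathrm{AW}[*]$-hard in each of the following settings, with a fixed number of colors.
\begin{enumerate}[label=(\roman*)]
\item $\FO[\Dist]$ on $\mathcal C^{\mathrm w}$, if we can construct a member of $\mathcal C$ with a $K_n$-minor model in time polynomial in $n$.
\item $\FO[\Close]$ together with adjacency, on weighted trees of height two.
\item $\FO[\Lin]$ on weighted paths, if the tolerance of an atom is measured against the largest distance that has a nonzero coefficient in it, instead of $\Delta(\bar x)$.
\end{enumerate}
With set quantifiers, each setting is NP-hard for a fixed sentence.
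\end{theorem}

We do not treat the set predicates $\mathsf{SP}$ and $\mathsf{EqGC}$ of~\cite{COS}, and we do not determine the boundary for classes of unweighted graphs.

\paragraph{Earlier work.}
Our partition lemma adapts the buffered cop decomposition and the shortcut partitions of Chang et al.~\cite{CCLMST}, which build on~\cite{AGGNT}. What we add is compatibility with a given finer partition. Bourneuf and Pilipczuk~\cite{BP} introduced metric versions of the weak coloring numbers and used them to bound the $\eps$-scatter dimension of minor-free metrics. By~\cite{ABB}, this gives approximation schemes for $k$-center and related clustering problems. The case of Theorem~\ref{thm:main} with only $\Dist$ and one threshold can be assembled from these single-scale tools and~\cite{DKT}. The main contribution here is the treatment of all scales together.

Approximation schemes for distance domination and scattered sets on graphs of bounded treewidth appear in~\cite{KLP1,KLP2}. Approximate evaluation has been studied for counting terms~\cite{DR} and for weights of sets~\cite{DGH}. Sparse structures with a tree order are investigated in~\cite{BLNOS}.

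\paragraph{Organization.}
After the preliminaries, we construct the partitions in Section~\ref{sec:partitions} and assemble them into hierarchies in Section~\ref{sec:hierarchies}. We bound the merge-width of hierarchies in Section~\ref{sec:mw}. Section~\ref{sec:logic} proves Theorems~\ref{thm:main}--\ref{thm:mso}, Section~\ref{sec:limits} proves Theorems~\ref{thm:dependence} and~\ref{thm:hardness}, and Section~\ref{sec:applications} contains applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs, distances, and partitions}

Graphs are finite and undirected. A \emph{weighted} graph has positive rational edge lengths, and $d_G$ is its shortest-path distance. Input graphs are connected and have at least two vertices. The \emph{strong diameter} of $X\subseteq V(G)$ is the diameter of $G[X]$. A metric space has \emph{doubling dimension} at most $h$ if every ball is covered by $2^h$ balls of half its radius. A \emph{colored} graph carries unary predicates, which may overlap.

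Let $\cP$ be a partition of $V(G)$ into connected sets, called \emph{clusters}. The unweighted minor $G/\cP$ arises by contracting the clusters. A \emph{shortcut} of a path $\pi$ from $u$ to $v$ is a walk in $G/\cP$ from the cluster of $u$ to the cluster of $v$, all of whose edges come from edges of $\pi$. Every cluster on a shortcut meets $\pi$.

\subsection{Weak coloring numbers}

Let $H$ be an unweighted graph with a linear order on its vertices. The set $\WR_t[x]$ consists of the vertices $z$ for which there is a walk from $x$ to $z$ with at most $t$ edges on which $z$ is the smallest vertex. We write $\wcol_t$ for the largest size of such a set. The \emph{$t$-admissibility} of the order is the largest number of paths with at most $t$ edges that lead from one vertex $x$ to smaller vertices and are disjoint apart from $x$.

\begin{theorem}[\cite{Dvorak,HOQRS}]\label{thm:wcol}
\leavevmode
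\begin{enumerate}[label=(\roman*)]
\item For every order, $\wcol_t$ is bounded by a computable function of $t$ and its $t$-admissibility.
\item There is a computable function $\omega$ such that, given $t$ and a $K_h$-minor-free graph, we can compute in polynomial time an order with $\wcol_t\leq\omega(h,t)$.
\end{enumerate}
\end{theorem}

\subsection{Merge-width}

A \emph{construction sequence} of a graph $\Gamma$ starts with the partition of $V(\Gamma)$ into singletons, and with all pairs of vertices unresolved. A step either merges two parts, or chooses two parts, possibly equal, and \emph{resolves} all unresolved pairs between them. The pairs resolved in one step must all be edges or all be non-edges. At the end there is one part and every pair is resolved.

The \emph{radius-$\rho$ width} of the sequence is the largest number of parts that, at any one time, can be reached from a vertex along at most $\rho$ resolved pairs. A class has \emph{bounded merge-width} if, for every $\rho$, its members have construction sequences of bounded radius-$\rho$ width.

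\begin{theorem}[Dreier and Toru\'nczyk~\cite{DT}]\label{thm:DT}
There are computable functions $\rho$ and $f$ such that, given a first-order sentence $\psi$, a colored graph $\Gamma$, and a construction sequence of radius-$\rho(|\psi|)$ width at most $w$, we can decide $\Gamma\models\psi$ in time $f(|\psi|,w)\,|V(\Gamma)|^{O(1)}$. Moreover, no fixed first-order interpretation produces all graphs from colored members of a class of bounded merge-width.
\end{theorem}

\section{Shortcut partitions compatible with a finer partition}\label{sec:partitions}

Properties (P1) and (P3) of the next lemma, and the outline of its proof, follow~\cite{CCLMST}. Property (P2) will tie consecutive scales together.

\begin{lemma}\label{lem:partition}
For every $h\geq4$ there is a computable integer $\kappa=\kappa(h)$ with the following property. Let $G$ be a weighted $K_h$-minor-free graph, not necessarily connected, and let $\gamma>0$. Suppose that $V(G)$ is partitioned into \emph{blocks} of strong diameter at most $\gamma$. In polynomial time we can compute a partition of $V(G)$ into clusters such that
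\begin{enumerate}[label=(P\arabic*)]
\item every cluster has strong diameter at most $\kappa\gamma$,
\item every block meets at most $\kappa$ clusters, and
\item every path of length at most $\gamma$ has a shortcut with at most $\kappa$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We delete all edges longer than $\gamma$. The blocks keep their strong diameter, and no path in (P3) is affected.

\emph{The construction.}
We first assign the vertices to disjoint connected sets called \emph{supernodes}. The initial \emph{domains} are the components of $G$. To process a domain $D$, we assign a nonempty union of blocks of $D$ to supernodes. The components of the remaining part of $D$ are its child domains. Every domain is thus a union of blocks, and its outside neighbors were assigned when its ancestors were processed.

A domain \emph{sees} the supernodes that contain these neighbors. A supernode is \emph{lost at $D$} if the parent of $D$ sees it and $D$ does not. Let $\mathcal Y$ be the set of supernodes that are seen by $D$ and are younger than some supernode lost at $D$. We perform one of two steps.

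\begin{itemize}
\item If $\mathcal Y=\varnothing$, we \emph{create} a supernode. We choose a vertex of $D$ and join it by shortest paths of $G[D]$ to a neighbor of each supernode seen by $D$. These paths form the \emph{skeleton}. If $D$ sees no supernode, the skeleton is the chosen vertex. The new supernode $X$ is the union of the blocks that meet the skeleton, and we put $D_X:=D$.
\item Otherwise we \emph{grow} the supernodes in $\mathcal Y$. Let $B\subseteq D$ consist of the neighbors of these supernodes. Let $W$ be the union of the blocks containing a vertex at distance at most $\gamma$ from $B$ in $G[D]$. In $G[W]$, every vertex has distance at most $2\gamma$ from $B$. We take a shortest-path forest of $G[W]$ rooted at $B$, and add each tree to a member of $\mathcal Y$ adjacent to its root.
\end{itemize}

A child of $D$ sees only supernodes that $D$ sees or that were created in $D$, and every child of $D_X$ sees $X$. Consequently $X\subseteq D_X$, and a lost supernode is never seen again further down. By induction, the supernodes seen by a domain are pairwise adjacent. Together with the domain they form a clique minor, so there are at most $h-2$ of them.

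Suppose that a supernode $Y$ grows in $D$. Then an older supernode is lost at $D$, and this supernode was seen by $D_Y$. Hence $Y$ grows at most $h-2$ times along any chain of nested domains. Each time, the new vertices are within distance $3\gamma$, inside $Y$, of vertices added earlier on that chain. All vertices of $Y$ are therefore within distance $(3h-5)\gamma$ of its skeleton in $G[Y]$.

On each skeleton path of $Y$ we greedily choose \emph{centers} that are more than $\gamma$ apart along the path, so that every vertex of the path is within $\gamma$ of a center. The clusters are the trees of a shortest-path forest of $G[Y]$ rooted at the centers. Each vertex is within $3h\gamma$ of its center inside its cluster, so clusters have strong diameter at most $6h\gamma$.

\emph{Counting clusters.}
Put $q:=8h^2$. We claim that
\begin{equation}\label{eq:packing}
\text{a subset of $D_Y$ of diameter at most $\gamma$ in $G[D_Y]$ meets at most $q$ clusters of $Y$.}
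\end{equation}
The centers of these clusters have pairwise distance at most $(6h+1)\gamma$ in $G[D_Y]$. A skeleton path is shortest in $G[D_Y]$, so it contributes at most $6h+2\leq8h$ of them, and there are at most $h$ such paths. This proves~\eqref{eq:packing}. A block is assigned in a single step, to at most $h$ supernodes $Y$, and it is contained in $D_Y$ for each of them. Hence it meets at most $hq$ clusters.

\emph{Short paths.}
Let $\pi$ be a path of length at most $\gamma$, and let $X$ be the oldest supernode that meets it. The outside neighbors of $D_X$ lie in supernodes older than $X$, so $\pi\subseteq D_X$. We claim that
\begin{equation}\label{eq:sees}
\text{$D_Y$ sees $X$ for every other supernode $Y$ that meets $\pi$.}
\end{equation}
Since $D_Y$ meets $D_X$ and $Y$ is younger, $D_Y$ is a descendant of $D_X$. If it does not see $X$, then $X$ is lost at a domain $D\supseteq D_Y$, and $X\cap D=\varnothing$. We follow $\pi$ from a vertex $y\in Y$ towards $X$ until it first leaves $D$. It then enters a supernode that is seen by $D$, and this supernode is younger than $X$ because it meets $\pi$ and differs from $X$. So the step in $D$ is a growing step, and $y$ is within distance $\gamma$ of $B$ in $G[D]$. Thus $y$ is assigned to a supernode seen by $D$. This is impossible, since $Y$ is created in $D$ or below. We have proved~\eqref{eq:sees}.

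To build a shortcut, we traverse $\pi$. Whenever we enter a cluster of $X$, we jump to the last vertex of $\pi$ in that cluster. By~\eqref{eq:packing} we jump at most $q$ times. What we traverse consists of at most $q+1$ subpaths avoiding $X$ and at most $2q$ further edges. We treat these subpaths recursively.

Along a branch of this recursion, we meet nested subpaths whose oldest supernodes $X_1,\ldots,X_s$ are distinct. By~\eqref{eq:sees}, the domain $D_{X_s}$ sees $X_1,\ldots,X_{s-1}$, so $s\leq h-1$. The shortcut therefore has at most $2(q+1)^{h-1}$ edges. All three properties hold with $\kappa:=2(q+1)^h$.
\end{proof}

We extend (P3) to longer paths as follows. We repeatedly cut off the longest prefix of length at most $\gamma$, or a single edge if the first edge is longer. Two consecutive pieces have total length greater than $\gamma$. Thus, for every integer $t\geq1$,
\begin{equation}\label{eq:long}
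\text{a path of length at most $t\gamma$ has a shortcut with at most $2\kappa t$ edges.}
\end{equation}

\section{Representing metrics by sparse hierarchies}\label{sec:hierarchies}

\subsection{Hierarchies}

A \emph{hierarchy} consists of a rooted tree $T$ and a graph $L$ on the same nodes. Each node has an integer \emph{level}, which is one less than the level of its parent $\pa(x)$. The edges of $L$, called \emph{links}, join nodes on the same level. We put $S:=T\cup L$. A node is an ancestor of itself, and $x^{(i)}$ denotes the ancestor of $x$ on level $i$. If $i$ exceeds the level of the root, then $x^{(i)}$ is the root.

\begin{definition}\label{def:sparse}
A hierarchy is \emph{$(\tau,\beta)$-sparse} if the following conditions hold.
\begin{enumerate}[label=(H\arabic*)]
\item For every non-root node $x$, the parents of the nodes $y$ with $d_L(x,y)\leq2$ form a clique of $L$ with at most $\tau$ nodes.
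\item For every $t$, any $2t+1$ consecutive levels induce a subgraph of $S$ that has an order with $\wcol_t\leq\beta(t)$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:represent}
A hierarchy with levels $0,\ldots,m$ \emph{represents} a metric space $(V,d)$ with \emph{range} $M$, \emph{error} $C\geq2$, and \emph{span} $\ell$ if it comes with scales $\gamma_i=C^i\gamma_0$ and a \emph{location} $p(x)$ for each node, in a metric space extending $V$, as follows. Each $v\in V$ is a node on level $0$ with $p(v)=v$, and for all $u,v\in V$ and all levels $i$:
\begin{enumerate}[label=(R\arabic*)]
\item If $u\neq v$, then $M\gamma_0<d(u,v)\leq\gamma_m$.
\item We have $d(v,p(v^{(i)}))\leq C\gamma_i$, and linked nodes on level $i$ have locations at distance at most $\ell\gamma_i$.
\item If $d(u,v)\leq M\gamma_i$, then there is a walk of at most $\ell$ links from $u^{(i)}$ to $v^{(i)}$, each node $z$ of which satisfies $d(u,p(z))+d(p(z),v)\leq d(u,v)+C\gamma_i$.
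\end{enumerate}
\end{definition}

The important point in the next statement is that the error does not depend on the range.

\begin{proposition}\label{prop:hierarchy}
For every $h$ there is a computable $C$ with the following property. Given an integer $M\geq1$ and a metric space as in Theorem~\ref{thm:main}, we can compute, in time polynomial in $N$ and $M$ for fixed $h$, a $(\tau,\beta)$-sparse hierarchy that represents it with range $M$, error $C$, and span $\ell$. The exponent of the polynomial is absolute, and $\tau,\beta,\ell$ are computable from $h$ and $M$.
\end{proposition}

\subsection{Minor-free graphs}

\begin{proof}[Proof of Proposition~\ref{prop:hierarchy} for graphs]
We may assume $h\geq4$. We subdivide each edge into $M$ edges of equal length and call the result $G$. It is still $K_h$-minor-free, and $V$ denotes the set of original vertices.

\emph{The nodes.}
Put $C:=18\kappa^2$, and let $\gamma_0$ be half the smallest edge length of $G$. Let $m$ be the first index for which $\gamma_m$ is at least the total length of $G$. Then (R1) holds and $m=O(N+\log M)$.

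Let $G_i$ be the spanning subgraph formed by the edges of length at most $\gamma_i$. Let $\cP_0$ consist of the singletons, and put $\cP_m:=\{V(G)\}$. For $0<i<m$, we obtain $\cP_i$ from Lemma~\ref{lem:partition}, applied to $G_i$ and $\gamma_i$ with the clusters of $\cP_{i-1}$ as blocks. This is possible because $\kappa\gamma_{i-1}\leq\gamma_i$. Properties (P1) and (P3) hold on all levels, and (P2) holds between all consecutive levels. Statement~\eqref{eq:long} holds for $\cP_i$ and all paths of $G$, since a path of length at most $\gamma_i$ lies in $G_i$.

The nodes on level $i$ are the vertices of $H_i:=G_i/\cP_i$. We choose a location $p(X)\in X$ for each of them. If $X$ and $Y$ have distance at most $t$ in $H_i$, then (P1) gives
\begin{equation}\label{eq:hops}
d_{G_i}(x,y)\leq(t+1)(\kappa+1)\gamma_i\qquad\text{for all }x\in X,\ y\in Y.
\end{equation}

\emph{Links and parents.}
We order each $H_i$ so that $\wcol_{2\kappa}\leq\tau:=\omega(h,2\kappa)$. As in the neighborhood covers of~\cite{GKS}, we put
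\[
\Reg(X):=\{Y\in V(H_i):X\in\WR_{2\kappa}[Y]\}.
\]
Each cluster lies in at most $\tau$ of these regions, and each member of $\Reg(X)$ is joined to $X$ by at most $2\kappa$ edges inside $\Reg(X)$. We link two nodes on the same level if their regions intersect. Every edge of $H_i$ is a link, and linked nodes have distance at most $4\kappa$ in $H_i$.

For $X$ on level $i<m$, let $\up(X)$ be the cluster of $\cP_{i+1}$ that contains $p(X)$. We define $\pa(X)$ as the smallest vertex of $H_{i+1}$ within distance $\kappa$ of $\up(X)$.

\emph{Condition (H1).}
Let $X,X'$ be nodes on level $i<m$ with $d_L(X,X')\leq2$. By~\eqref{eq:hops}, their locations have distance at most $(8\kappa+1)(\kappa+1)\gamma_i\leq\gamma_{i+1}$. By (P3), the clusters $\up(X)$ and $\up(X')$ have distance at most $\kappa$ in $H_{i+1}$. So there is a walk with at most $2\kappa$ edges from $\up(X)$ through $\up(X')$ to $\pa(X')$ that stays within distance $\kappa$ of $\up(X')$. Its smallest vertex is $\pa(X')$, and hence
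\[
\pa(X')\in\WR_{2\kappa}[\up(X)].
\]
For fixed $X$ there are therefore at most $\tau$ such parents. Their regions all contain $\up(X)$, so they form a clique.

\emph{Condition (H2).}
Consider the levels $i,\ldots,i+2t$. For a node $X$ on one of these levels, say $j$, let $R(X)\subseteq V(G)$ be the union of the clusters in $\Reg(X)$. Its strong diameter is at most $(4\kappa+1)(\kappa+1)\gamma_j\leq C^{2t+1}\gamma_i$. Nodes adjacent in $S$ have intersecting sets $R$. For links this is the definition, and for a tree edge both $R(X)$ and $R(\pa(X))$ contain $p(X)$.

Let $Q:=G/\cP_i$, and let $\mu(X)$ be the set of vertices of $Q$ that meet $R(X)$. By~\eqref{eq:long}, the graph $Q[\mu(X)]$ has diameter at most $D:=2\kappa C^{2t+1}$. By repeated use of (P2), a cluster of $\cP_i$ meets at most $\kappa^{j-i}$ clusters of $\cP_j$. It therefore belongs to at most $P:=(2t+1)\kappa^{2t}\tau$ of the sets $\mu(X)$.

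The graph $Q$ is $K_h$-minor-free. We order it by Theorem~\ref{thm:wcol} for the radius $(t+1)D$, and we order the nodes $X$ by $\min\mu(X)$, breaking ties arbitrarily. Suppose that $Y\in\WR_t[X]$. Walking through the sets $\mu$ along a witnessing walk shows that $\min\mu(Y)\in\WR_{(t+1)D}[\min\mu(X)]$ in $Q$. Thus (H2) holds with $\beta(t):=P\cdot\omega(h,(t+1)D)$.

\emph{Conditions (R2) and (R3).}
For $X$ on level $i-1$, inequality~\eqref{eq:hops} gives $d_{G_i}(p(X),p(\pa(X)))\leq4\kappa^2\gamma_i$. Summing over the levels, we obtain
\[
d_{G_i}(v,p(v^{(i)}))\leq8\kappa^2\gamma_i .
\]
Linked nodes have locations within distance $C\gamma_i$ by~\eqref{eq:hops}. So (R2) holds with $\ell:=2\kappa(M+16\kappa^2)\geq C$.

Now let $u,v\in V$ with $d(u,v)\leq M\gamma_i$. Because of the subdivision, a shortest $u$-$v$ path lies in $G_i$. We extend it by shortest paths of $G_i$ from $p(u^{(i)})$ to $u$ and from $v$ to $p(v^{(i)})$. By~\eqref{eq:long}, the three paths have shortcuts that combine to a walk in $H_i$ with at most $\ell$ edges. Every node $z$ of this walk contains a vertex $y$ of one of the paths. We have $d(u,y)+d(y,v)\leq d(u,v)+16\kappa^2\gamma_i$ and $d(y,p(z))\leq\kappa\gamma_i$. Since $16\kappa^2+2\kappa\leq C$, this proves (R3).
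\end{proof}

\subsection{Doubling spaces}

\begin{proof}[Proof of Proposition~\ref{prop:hierarchy} for doubling spaces]
We use a standard net-tree~\cite{HM}. Put $C:=8$, and let $\gamma_0$ be the smallest positive distance divided by $2M$. Level $0$ is $V$. Level $i$ is a copy of a maximal subset of level $i-1$ with pairwise distances greater than $\gamma_i$, and each node on level $i-1$ chooses a parent within distance $\gamma_i$. We stop when $\gamma_m$ reaches the diameter. Two nodes on level $i$ are linked if their distance is at most $\ell\gamma_i$, where $\ell:=M+4$.

We have $d(v,p(v^{(i)}))\leq2\gamma_i$, which gives (R2). It also gives (R3), with a walk of at most one link. The parents in (H1) have pairwise distance at most $4\ell\gamma_i+2\gamma_{i+1}\leq\ell\gamma_{i+1}$, so they form a clique. Finally, the doubling property bounds the maximum degree of $S$ in terms of $h$ and $M$. This bounds the size of the clique and implies (H2).
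\end{proof}

\section{Sparse hierarchies have bounded merge-width}\label{sec:mw}

Let $\Gamma$ be the graph on the nodes of a hierarchy in which two distinct nodes are adjacent if they are linked or one is an ancestor of the other.

\begin{theorem}\label{thm:mw}
Given a $(\tau,\beta)$-sparse hierarchy and an integer $\rho$, we can compute in polynomial time a construction sequence of $\Gamma$ whose radius-$\rho$ width is bounded by a computable function of $\rho$, $\tau$, and $\beta(2\rho+1)$.
\end{theorem}

We use two consequences of (H1). Applying it along a path of links, two steps at a time, gives
\begin{equation}\label{eq:halve}
d_L(\pa(x),\pa(y))\leq\lceil d_L(x,y)/2\rceil .
\end{equation}
In particular, equal or linked nodes have equal or linked ancestors on every higher level. Applying~\eqref{eq:halve} $t-1$ times and then (H1) shows that, for $t\geq1$,
\begin{equation}\label{eq:few}
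\text{a ball of radius $t$ in $L$ has at most $\tau$ ancestors $t$ levels higher.}
\end{equation}

\subsection{An elimination order}

We write $y\to z$ if $z$ is the parent of $y$ or of a node linked to $y$. A set $U$ of nodes is \emph{closed} if $y\in U$ and $y\to z$ imply $z\in U$.

\begin{lemma}\label{lem:order}
Given $t\geq1$, we can compute in polynomial time an order of the nodes in which every initial segment is closed, and for which $\wcol_t$ of $S$ is bounded by a computable function of $t$, $\tau$, and $\beta(t)$.
\end{lemma}

\begin{proof}
We start with the set $U$ of all nodes and delete one node at a time. Nodes deleted later are smaller in the order. Let $U_{\min}$ consist of the nodes $x\in U$ for which no $y\in U$ satisfies $y\to x$. This set is nonempty, and deleting one of its members keeps $U$ closed.

A \emph{fan} at $x\in U$ is a family of paths of $S$, with at most $t$ edges each, that lead from $x$ to $U\setminus\{x\}$, have no inner node in $U$, and are disjoint apart from $x$. We show that some $x\in U_{\min}$ has only small fans.

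\emph{Anchors.}
Let $T'$ be the subtree formed by all ancestors of the nodes of $U_{\min}$. It has at most $|U_{\min}|$ leaves. For each $u\in U\setminus U_{\min}$, we choose a chain $y_0\to y_1\to\cdots\to y_j=u$ with $y_0\in U_{\min}$. By (H1) and induction on $k\geq1$, the node $y_k$ is the parent of a node within $L$-distance two of $\pa^{k-1}(y_0)$, and it is equal or linked to $\pa^k(y_0)$.

We call $b(u):=\pa^{j-1}(y_0)\in V(T')$ the \emph{anchor} of $u$. Then $\pa(b(u))$ is equal or linked to $u$, and by (H1) each node is the anchor of at most $\tau$ nodes.

\emph{Crowded nodes.}
Put $c:=3t+2$. A node $b$ of $T'$ is \emph{crowded} if another node of $T'$ on the same level has the same ancestor $c$ levels higher. In this case, let $g$ be the lowest ancestor of $b$ that has a sibling in $T'$. It lies fewer than $c$ levels above $b$. Since $T'$ does not branch on the way from $g$ to $b$, the node $b$ is determined by $g$ and its level. At most $2|U_{\min}|$ nodes of $T'$ have a sibling, so at most $2c|U_{\min}|$ nodes are crowded.

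Let $Z$ consist of $U_{\min}$ and all nodes of $U\setminus U_{\min}$ with a crowded anchor. Then
\[
|Z|\leq(1+2c\tau)|U_{\min}|.
\]

Fix $x\in U_{\min}$ on level $i$. We claim that at most $(2t+1)\tau^2$ nodes $u\in U\setminus Z$ satisfy $d_S(x,u)\leq t$. Take a shortest path from $x$ to such a node, and replace each of its nodes by the ancestor on level $i+t$. By~\eqref{eq:halve}, we obtain
\[
d_L\bigl(x^{(i+t)},b(u)^{(i+t)}\bigr)\leq t+1 .
\]
By~\eqref{eq:few}, the anchors $b(u)$ together have at most $\tau$ ancestors on level $i+2t+1$. They lie on the $2t+1$ levels from $i-t-1$ to $i+t-1$, and so at most $c$ levels below these ancestors. As they are not crowded, each of these levels contains at most $\tau$ of them. Each anchor accounts for at most $\tau$ nodes $u$, which proves the claim.

\emph{Counting fans.}
For each $i$, fix an order of the levels $i-t,\ldots,i+t$ as in (H2). Choose a largest fan at every $x\in U_{\min}$. If $x$ is on level $i$, its fan lies within these levels. At most $\beta(t)$ of its paths have a smallest node other than $x$, since these smallest nodes are distinct members of $\WR_t[x]$. At most $(2t+1)\tau^2$ of its paths end outside $Z$. Every remaining path ends in a node $u\in Z$ with $x\in\WR_t[u]$ in the order chosen for $i$.

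A fixed node $u$ occurs in this way for at most $(2t+1)\beta(t)$ nodes $x$. By averaging, some $x\in U_{\min}$ has no fan with more than
\[
a:=\beta(t)+(2t+1)\tau^2+(2t+1)\beta(t)(1+2c\tau)
\]
paths.

\emph{The algorithm.}
We compute an inclusion-maximal fan at each node of $U_{\min}$ by repeated breadth-first search, and delete a node $x$ for which this fan is smallest. This fan has at most $at$ nodes other than $x$, and by maximality every path of every fan at $x$ contains one of them. The resulting order therefore has $t$-admissibility at most $at$. Theorem~\ref{thm:wcol}(i) completes the proof.
\end{proof}

\subsection{The construction sequence}

We group deleted nodes by their remaining neighbors, as is done for classes of bounded expansion in~\cite{DT}. Closedness allows us to control the ancestor edges.

\begin{proof}[Proof of Theorem~\ref{thm:mw}]
We apply Lemma~\ref{lem:order} with $t:=2\rho+1$, and let $w$ be the resulting bound on $\wcol_t$. Let $U$ be a nonempty initial segment and $F$ its complement. The set $U$ contains the root, and $F$ is closed under descendants. For $y\in F$, let $\tp(y)$ be the highest ancestor of $y$ in $F$. We make two observations.

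\begin{enumerate}[label=(\alph*)]
\item \emph{If $y\in F$ is linked to $u\in U$, then $y=\tp(y)$.} Indeed, $u\to\pa(y)$, and so $\pa(y)\in U$.
\item \emph{If $y,y'\in F$ are adjacent in $\Gamma$, then $\tp(y)$ and $\tp(y')$ have distance at most two in $S[F]$.} If one is an ancestor of the other, the tops are equal. Otherwise $y$ and $y'$ are linked. Assume that $z:=\tp(y)$ is not higher than $\tp(y')$, and let $z'\in F$ be the ancestor of $y'$ on the level of $z$. Then $z'$ is equal or linked to $z$. If $\pa(z')\in U$, then $z'=\tp(y')$. If not, then $\pa(z')$ is linked to $\pa(z)\in U$, and (a) gives $\pa(z')=\tp(y')$.
\end{enumerate}

Let $\mathcal Q_U$ be the partition in which the nodes of $U$ are singletons, and two nodes of $F$ are in the same part if they have the same $\Gamma$-neighbors in $U$. We claim that a ball of radius $\rho$ in $\Gamma[F]$ meets at most $w2^w$ parts.

Let $y$ be the center of the ball. Let $A$ be the set of nodes of $U$ that can be reached from $\tp(y)$ by a path of $S$ with at most $t$ edges whose other nodes lie in $F$. Then $A\subseteq\WR_t[\tp(y)]$, so $|A|\leq w$. For $y'$ in the ball, (b) shows that $\tp(y')$ is within distance $2\rho$ of $\tp(y)$ in $S[F]$. The $\Gamma$-neighbors of $y'$ in $U$ are the ancestors of $\pa(\tp(y'))\in A$ and the nodes of $U$ linked to $y'$. By (a), the latter also belong to $A$. So the part of $y'$ is determined by an element and a subset of $A$, as claimed.

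We now delete the nodes from largest to smallest. We maintain that the current partition is $\mathcal Q_U$ and that the resolved pairs are exactly the edges of $\Gamma[F]$. When we delete $x$, every part inside $F$ is completely adjacent or completely nonadjacent to $x$. We resolve the pairs between $\{x\}$ and each adjacent part inside $F$. We then merge parts to obtain $\mathcal Q_{U\setminus\{x\}}$.

Each new part is a union of at most three old parts. During these steps, the resolved pairs are edges of $\Gamma[F\cup\{x\}]$. By the claim for $U\setminus\{x\}$, the width is at most $3w2^w$. When we delete the last node, there are at most three parts in total. Afterwards one part remains and all edges are resolved, so we can resolve the non-edges in a final step.
\end{proof}

\section{Model checking with approximate distances}\label{sec:logic}

\subsection{Expressing distances on one level}

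We store with each node its rounded distances to a few hubs. The use of weakly reachable vertices as hubs is standard; see~\cite{BP} for the metric setting.

\begin{lemma}\label{lem:hubs}
Let $H$ be a graph with an order satisfying $\wcol_{2\ell+1}\leq w$. Suppose that its vertices have locations $p(x)$ in a metric space, and that adjacent vertices have locations at distance at most $\ell\gamma$. We can compute a coloring of $H$ and a function $e$ on pairs of vertices, with values in $\{0,\ldots,2\ell^2,\infty\}$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The set of colors depends only on $\ell$ and $w$. Each condition $e(x,y)=j$ is expressed by a first-order formula that depends only on $\ell$, $w$, and $j$.
\item We have $d(p(x),p(y))\leq e(x,y)\gamma$, and $e(x,y)=\infty$ if $x$ and $y$ lie in different components.
\item Every walk from $x$ to $y$ with at most $\ell$ edges contains a vertex $z$ with
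\[
e(x,y)\gamma\leq d(p(x),p(z))+d(p(z),p(y))+2\gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We greedily assign each vertex $x$ a number $\chi(x)\in\{1,\ldots,w\}$ that differs from the numbers of the other vertices in $\WR_{2\ell+1}[x]$. A \emph{$k$-hub} of $x$ is a vertex $z\in\WR_\ell[x]$ with $\chi(z)=k$.

Suppose that $x$ and $x'$ are equal or adjacent and have $k$-hubs $z$ and $z'$. The smaller of $z,z'$ is weakly $(2\ell+1)$-reachable from the larger, so $z=z'$. Hence $k$-hubs are unique, and they are constant along every walk whose vertices all have one.

If $x$ has the $k$-hub $z$, we put $\lambda_k(x):=\lceil d(p(x),p(z))/\gamma\rceil\leq\ell^2$ and give $x$ the color $(k,\lambda_k(x))$. We define $e(x,y)$ as the minimum of $\lambda_k(x)+\lambda_k(y)$ over all $k$ such that $x$ and $y$ are joined by a walk with at most $\ell$ edges whose vertices all have a $k$-hub. This definition is first-order, and (ii) follows from the triangle inequality through the common hub. For (iii), the smallest vertex $z$ of the walk is a $\chi(z)$-hub of all its vertices.
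\end{proof}

\subsection{Expressing metric atoms}

\begin{proof}[Proof of Theorems~\ref{thm:structure} and~\ref{thm:main}]
Let $K\geq1$ be an integer that bounds $\sum|c_{jk}|$ for each of the given atoms. We take $C$ from Proposition~\ref{prop:hierarchy} and compute a sparse hierarchy with range
\[
M:=6C+4C^2K/\eps .
\]
We order its nodes by Lemma~\ref{lem:order} with $t=2\ell+1$. We then apply Lemma~\ref{lem:hubs} to the links on each level $i$, with $\gamma=\gamma_i$. The formulas are the same for all levels, and $e$ is infinite between different levels.

For $u,v\in V$, put $e_i(u,v):=e(u^{(i)},v^{(i)})$. Conditions (R2) and (R3) give
\begin{align}
d(u,v)&\leq(e_i(u,v)+2C)\gamma_i, \label{eq:lower}\\
e_i(u,v)\gamma_i&\leq d(u,v)+4C\gamma_i\qquad\text{if }d(u,v)\leq M\gamma_i. \label{eq:upper}
\end{align}

\emph{The rounding.}
Consider an atom~\eqref{eq:atom} and a tuple $\bar x$ with diameter $\Delta$. If $\Delta=0$, we declare the atom true exactly when $0\geq\delta$. Now let $\Delta>0$, and call level $i$ \emph{good} if $e_i(x_j,x_k)\leq M-2C$ for all $j,k$.

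By~\eqref{eq:lower}, a good level satisfies $\Delta\leq M\gamma_i$. By~\eqref{eq:upper}, every level with $\Delta\leq(M-6C)\gamma_i$ is good. So (R1) shows that level $m$ is good and level $0$ is not. Let $i$ be the lowest good level. We declare the atom true if
\begin{equation}\label{eq:rounded}
\gamma_i\sum_{j<k}c_{jk}\,e_i(x_j,x_k)\geq\delta .
\end{equation}
Since level $i-1$ is not good, we have $\Delta>(M-6C)\gamma_i/C$. By~\eqref{eq:lower} and~\eqref{eq:upper}, the left sides of~\eqref{eq:atom} and~\eqref{eq:rounded} differ by at most $4CK\gamma_i<\eps\Delta$. We have therefore defined an $\eps$-rounding.

\emph{The formulas.}
The rounding is first-order definable from the ancestor relation, the links, and colors. We quantify ancestors $y_1,\ldots,y_a$ of $x_1,\ldots,x_a$ with $e(y_j,y_k)\leq M-2C$ for all $j,k$. This holds exactly when they all lie on one good level. We also require that there is no such tuple whose first node is a proper descendant of $y_1$.

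The sum in~\eqref{eq:rounded} ranges over a finite set that depends only on the atom and $M$. For each value $s$ in this set, we give a new color to the nodes on the levels $i$ with $s\gamma_i\geq\delta$. Then~\eqref{eq:rounded} is a finite case distinction on the values $e(y_j,y_k)$ and the colors of $y_1$. One further color for each atom records whether $0\geq\delta$, and another identifies $V$.

\emph{The colored graph.}
We give each node one new child, which has a special color and no links. This preserves (H1) and increases $\beta$ by at most one. Let $\Gamma$ be the graph of the enlarged hierarchy, as in Section~\ref{sec:mw}.

For original nodes, $x$ is an ancestor of $y$ exactly when every special neighbor of $y$ in $\Gamma$ is a neighbor of $x$. The links are the remaining edges between original nodes. So both relations are first-order definable in $\Gamma$. By Theorem~\ref{thm:mw}, the graphs $\Gamma$ obtained in this way form a class of bounded merge-width. This proves Theorem~\ref{thm:structure}.

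For Theorem~\ref{thm:main}, we copy the input predicates to $\Gamma$, restrict the variables of $\varphi$ to $V$, substitute the formulas for the atoms, and quantify the free variables existentially. The resulting sentence is computable from $\varphi$, $h$, and $\eps$. Theorem~\ref{thm:mw} supplies a construction sequence for the radius required by Theorem~\ref{thm:DT}, which then decides the sentence. To find a satisfying tuple, we fix its entries one at a time by additional colors.
\end{proof}

\subsection{Thresholds on graphs of bounded treewidth}

\begin{proof}[Proof of Theorem~\ref{thm:mso}]
Let $k:=\operatorname{tw}(G)$, so that $G$ is $K_{k+3}$-minor-free, and put $\kappa:=\kappa(k+3)$. An atom with $\delta\leq0$ is always true. For each threshold $\delta>0$, we apply Lemma~\ref{lem:partition} with singleton blocks and $\gamma:=\eps\delta/(20\kappa)$. Let $H$ be the quotient of the subgraph formed by the edges of length at most $\delta$, and locate each cluster at one of its vertices. We order $H$ by Theorem~\ref{thm:wcol} and apply Lemma~\ref{lem:hubs} with $\ell:=2\kappa\delta/\gamma$.

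Write $e(u,v)$ for the value of $e$ on the clusters of $u$ and $v$. We always have $d(u,v)\leq(e(u,v)+2\kappa)\gamma$. If $d(u,v)\leq\delta$, then a shortest $u$-$v$ path has a shortcut in $H$ with at most $\ell$ edges by~\eqref{eq:long}. Its clusters meet the path, so $e(u,v)\gamma\leq d(u,v)+6\kappa\gamma$.

We declare $\Dist(u,v,\delta)$ true if $(e(u,v)+2\kappa)\gamma\geq\delta$. This can be wrong only if $(1-\frac25\eps)\delta\leq d(u,v)<\delta$. In that case $\delta-d(u,v)<\eps\,d(u,v)$, so we have an $\eps$-rounding.

For each of the $q$ thresholds, we add the colored graph $H$ to the incidence structure of $G$ and join every vertex to its cluster. The rounding is first-order definable in the resulting structure. In a tree decomposition of $G$, we add to each bag the $q$ clusters of each of its vertices, and we attach a leaf bag for each edge element. Clusters are connected, so this is a tree decomposition of the new structure, of width at most $(q+1)(k+1)$. The decision, optimization, and counting versions of Courcelle's theorem~\cite[Chapter~6]{CE} now apply.
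\end{proof}

\section{Logical boundaries and computational hardness}\label{sec:limits}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
In each setting, we encode an arbitrary graph $F$ on $\{1,\ldots,n\}$ in polynomial time, so that fixed formulas define $F$ under every $\frac1{10}$-rounding. Translating first-order sentences about $F$ gives $\mathrm{AW}[*]$-hardness, and translating 3-colorability gives NP-hardness.

(i) Let $G$ contain a $K_n$-minor model. The edges of spanning trees of the branch sets receive positive lengths with sum at most $1/20$. For each edge $ij$ of $F$, one edge between the corresponding branch sets receives length $1$. All other edges receive length $3$. We color one vertex in each branch set. Two colored vertices have distance at most $21/20$ if they represent adjacent vertices of $F$, and at least $2$ otherwise. Every rounding of the threshold $3/2$ distinguishes these cases.

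(ii) We take a root $o$ and, for each $i$, a reference leaf $r_i$ at distance $2\cdot4^i$ from $o$. For each edge $ij$ with $i<j$, we attach a path $o,a,b$ with $d(o,a)=4^i$ and $d(o,b)=4^j$. Colors identify the root and the reference leaves. A vertex at distance $4^i$ from $o$ determines $r_i$, as the reference leaf closest to $o$ among those that are farther from $o$ than this vertex. This description compares only distances whose ratio is at least two, so every rounding evaluates it correctly. Two reference leaves represent adjacent vertices of $F$ exactly when they are determined by two adjacent vertices.

(iii) We join gadgets into a path by edges of length $4^{n+2}$. The gadget of a vertex $i$ is an edge $a_ib_i$ of length $4^i$. The gadget of an edge $ij$ is a path $x,z,y$ with edge lengths $4^i$ and $4^j$. Five colors distinguish these roles. Under every rounding, we can define $b_i$ from $a_i$, and $x$ and $y$ from $z$, as the closest vertex of the appropriate color. The two atoms saying that $d(z,x)$ and $d(a_i,b_i)$ are within a factor of two of each other are evaluated correctly under the stricter tolerance, since the ratio is $1$ or at least $4$. The same holds for $d(z,y)$. This defines the incidences of $F$.
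\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dependence}]
Suppose that $\mathcal C$ excludes a minor. A graph that an interpretation produces under every $\eps$-rounding is in particular produced under the rounding of Theorem~\ref{thm:structure}. It is therefore the output of a fixed first-order interpretation in a colored class of bounded merge-width. By Theorem~\ref{thm:DT}, not all graphs arise in this way. If $\mathcal C$ excludes no minor, then construction~(i) above produces all graphs in $\FO[\Dist]$. This proves the first statement.

If $\mathcal C$ has bounded treewidth, then the proof of Theorem~\ref{thm:mso} defines a rounding in structures of bounded treewidth. A fixed counting monadic interpretation in such structures yields only graphs of bounded cliquewidth~\cite{CE}. If $\mathcal C$ has unbounded treewidth, then an $\mathrm{MSO}_2$-interpretation produces all graphs from its colored incidence structures without any metric atom~\cite{Seese}.
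\end{proof}

\section{Algorithmic applications}\label{sec:applications}

In the first two corollaries, the input is a metric space as in Theorem~\ref{thm:main}. A set $X$ is \emph{consistent} for a labeling of the points if every point has its own label on one of its closest members of $X$. It is \emph{geodetic} if every point lies between two members of $X$.

\begin{corollary}
Each of the following tasks can be performed in time $f(k+h+1/\eps)N^{O(1)}$.
\begin{enumerate}[label=(\roman*)]
\item If there is a consistent set of size at most $k$, find a set $X$ of size at most $k$ such that every point $v$ has a member of $X$ with its label within distance $(1+\eps)\,d(v,X)$.
\item If there is a geodetic set of size at most $k$, find a set $X$ of size at most $k$ such that every point $v$ has $s,t\in X$ with $d(s,v)+d(v,t)\leq(1+\eps)\,d(s,t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
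In (i), at most $k$ labels occur, so a formula can say that two points have the same label. We apply Theorem~\ref{thm:main} with tolerance $\eps/8$ to
\begin{gather*}
\forall v\ \bigvee_{i\leq k}\Bigl(\text{$v$ and $s_i$ have the same label}\ \wedge\ \bigwedge_{j\leq k}d(v,s_i)\leq(1+\tfrac\eps2)\,d(v,s_j)\Bigr),\\
\forall v\ \bigvee_{i,j\leq k}d(s_i,v)+d(v,s_j)\leq(1+\tfrac\eps2)\,d(s_i,s_j),
\end{gather*}
respectively. Each atom has the form $A\leq(1+\frac\eps2)B$, and its tuple has diameter at most $A+B$. If $A\leq B$, then every rounding accepts it. If a rounding accepts it, then $A\leq(1+\frac\eps2)B+\frac\eps8(A+B)$, and hence $A\leq(1+\eps)B$.
\end{proof}

For $r>0$ and every $\frac\eps4$-rounding, a similar calculation gives
\begin{equation}\label{eq:sandwich}
\begin{aligned}
d(x,y)\leq r\ &\Longrightarrow\ \neg\Dist\bigl(x,y,(1+\tfrac\eps3)r\bigr)\ \Longrightarrow\ d(x,y)\leq(1+\eps)r,\\
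d(x,y)\geq r\ &\Longrightarrow\ \Dist\bigl(x,y,r/(1+\tfrac\eps3)\bigr)\ \Longrightarrow\ d(x,y)\geq r/(1+\eps).
\end{aligned}
\end{equation}

\begin{corollary}
Let $\varphi(\bar x)$ be a first-order formula whose metric atoms all have the form $d(y,z)\leq r$, for one symbol $r$, and occur positively. Let $r^*$ be the least nonnegative value of $r$ for which $\varphi$ is satisfiable. In time $f(|\varphi|+h+1/\eps)N^{O(1)}$ we can find a tuple that satisfies $\varphi$ for $r=(1+\eps)r^*$.
\end{corollary}

\begin{proof}
The value $r^*$ is one of the distances, possibly zero. We try these values in increasing order, using equality for zero and~\eqref{eq:sandwich} otherwise. By monotonicity, Theorem~\ref{thm:main} returns a tuple at the latest for $r^*$, and the first tuple returned is as required.
\end{proof}

For $k$-center this recovers the known scheme~\cite{ABB,BP}. It also covers problems with further quantifier alternations. For instance, we can place $k$ centers so that, after the failure of any $k'$ of them, all but $k''$ points are within distance $r$ of a remaining center, with parameter $k+k'+k''+h+1/\eps$.

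Finally, we return to the packing-covering templates of~\cite{COS}. These combine a side formula with positive separation and covering requirements on the selected sets. Their exact evaluation is $\mathrm W[1]$-hard on trees when the template is part of the parameter. Theorem~\ref{thm:mso} and~\eqref{eq:sandwich} give the following statement.

\begin{corollary}
Let $\Phi$ be a satisfiable packing-covering template with an ordinary $\CMSO$ side formula, and let $G$ be a weighted graph. In time $f(|\Phi|+\operatorname{tw}(G)+1/\eps)N^{O(1)}$ we can find an assignment whose weight is at least as good as the optimum, that satisfies the side formula, and that meets all distance requirements up to a factor of $1+\eps$.
\end{corollary}

\section*{AI methodology}
This paper, including its proofs, was written by an AI model. It has not been refereed or formally verified.

\end{document}
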